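\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BR}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\PR}{\mathcal P}
\newcommand{\vr}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the universality\\ of the Pearcey process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Let $n$ non-intersecting Brownian motions start at the origin and end at two
arbitrary points, in arbitrary proportions. Adler, Orantin and van Moerbeke
proved that for large $n$ the cloud of particles splits at a cusp, and that the
fluctuations there are given by the Pearcey process. We give a short proof of
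this theorem, with all its constants. After an exact change of coordinates,
each particle contributes one Weierstrass factor $(1-z)e^{z+z^2/2}$ to the
kernel. The modulus of this factor is at most $1$ on the imaginary axis and at
least $1$ on the lines at angles $\pm\pi/6$. These three lines therefore serve
as contours for every configuration of targets, and the limit follows by
dominated convergence.
\end{abstract}

\section{Introduction}

Let $x_1(t)<\dots<x_n(t)$, $0<t<1$, be Brownian motions on $\BR$ with
transition density $(\pi t)^{-1/2}e^{-(x-y)^2/t}$, conditioned to start at $0$,
not to meet, and to reach target points $\beta_1,\dots,\beta_n$ at time $1$.
Coinciding endpoints are understood as limits of distinct ones. Write $\BP_n$
for their law. When there are two distinct targets, the particles first travel
as one group and later as two. This paper is about the place where the groups
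part.

The process seen there is the \emph{Pearcey process} $\PR(\tau)$. Let $X_\theta$
be the contour made of two rays running from $\pm\infty e^{i\theta}$ to $0$ and
two rays running from $0$ to $\pm\infty e^{-i\theta}$. Put
$G_\tau(\xi)=(2\pi\tau)^{-1/2}e^{-\xi^2/(2\tau)}$ for $\tau>0$ and $G_\tau=0$
for $\tau\le0$. The Pearcey kernel is
\begin{equation}\label{Pkernel}
K^{\PR}_{\sigma,\tau}(\xi,\eta)=\frac1{(2\pi i)^2}\int_{i\BR}du\int_{X_{\pi/4}}
\frac{dv}{u-v}\,
\frac{e^{-u^4/4+\tau u^2/2-\eta u}}{e^{-v^4/4+\sigma v^2/2-\xi v}}
-G_{\tau-\sigma}(\eta-\xi),
\end{equation}
where, as everywhere below, vertical lines are oriented upwards. For
$\tau_1<\dots<\tau_m$ and bounded Borel sets $E_1,\dots,E_m$, the probability
that $\PR(\tau_i)$ avoids $E_i$ for every $i$ is the Fredholm determinant
\begin{equation}\label{Fredholm}
\sum_{k\ge0}\frac{(-1)^k}{k!}\sum_{i_1,\dots,i_k=1}^m
\int_{E_{i_1}\times\dots\times E_{i_k}}
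\det\Bigl(K^{\PR}_{\tau_{i_j},\tau_{i_\ell}}(\xi_j,\xi_\ell)\Bigr)_{j,\ell=1}^k
d\xi_1\cdots d\xi_k .
\end{equation}

The one-time kernel goes back to Br\'ezin and Hikami \cite{BH}; Bleher and
Kuijlaars \cite{BK} obtained it by Riemann--Hilbert methods. Tracy and Widom
\cite{TW} found the multi-time limit for two symmetric targets, and Adler,
Orantin and van Moerbeke \cite{AOvM} removed the symmetry. Capitaine and
P\'ech\'e \cite{CP} treated general configurations at one time, and Neuschel
and Venker \cite{NV} did so at several times, for Dyson's Brownian motion.
Erd\H os, Kr\"uger and Schr\"oder \cite{EKS} extended the one-time result to
non-Gaussian matrices.

Fix $b<a$ and $0<p<1$. In the notation of \cite{AOvM}, define $q>0$, $r$ and
$\mu$ by
\[
p=\frac1{1+q^3},\qquad r=\sqrt{q^2-q+1},\qquad \mu=\Bigl(\frac{r^2}{q}\Bigr)^{1/4},
\]
and set
\begin{equation}\label{constants}
\begin{gathered}
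\frac1{t_0}=1+2\Bigl(\frac{r(a-b)}{q+1}\Bigr)^2,\qquad
x_0=\frac{(2a-b)q+(2b-a)}{q+1}\,t_0,\\
c_0=\sqrt{\frac{t_0(1-t_0)}2},\qquad
A=\frac{q^{1/2}(a-x_0)+q^{-1/2}(b-x_0)}{a-b}.
\end{gathered}
\end{equation}

\begin{theorem}[Adler--Orantin--van Moerbeke]\label{main}
Let $n_1=pn+o(n^{1/4})$ of the paths end at $a\sqrt n$, and let the others end
at $b\sqrt n$.

{\rm(i)} For each $t$, the empirical distribution of the points
$x_j(t)/\sqrt n$ has a deterministic limit. Its support is one interval for
$t\le t_0$ and two intervals for $t>t_0$. The region swept out by these
supports has a cusp at $(x_0,t_0)$.

{\rm(ii)} For $\tau_1<\dots<\tau_m$ and bounded Borel sets $E_1,\dots,E_m$, put
\begin{equation}\label{scaling}
t_i=t_0+\Bigl(\frac{c_0\mu}{n^{1/4}}\Bigr)^2 2\tau_i,\qquad
y_i(\xi)=x_0\sqrt n+c_0A\tau_i+\frac{c_0\mu}{n^{1/4}}\,\xi .
\end{equation}
Then
\begin{equation}\label{limit}
\lim_{n\to\infty}\BP_n\Bigl(\bigcap_{i=1}^m
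\bigl\{\text{all }x_j(t_i)\in y_i(E_i^c)\bigr\}\Bigr)
=\BP^{\PR}\Bigl(\bigcap_{i=1}^m\bigl\{\PR(\tau_i)\cap E_i=\emptyset\bigr\}\Bigr).
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{AOvM} is the case $n_1=pn$, $E_1=\dots=E_m$; there too the
rescaled space variables range over a compact set. (The partial differential
equation in \cite{AOvM} is a separate result and is not discussed here.)

Part (ii) is easier to prove if one forgets that there are only two targets.
Given any targets, a real number $\beta_*$ different from all of them, and a
scale $\kappa>0$, put
\begin{equation}\label{eps}
\vr_j=\frac1{\kappa(\beta_j-\beta_*)},\qquad \vr=\max_j|\vr_j|,\qquad
S_k=\sum_{j=1}^n\vr_j^k ,
\end{equation}
and give the space-time point $(y,t)$ the new coordinates
\begin{equation}\label{hat}
\hat y=\frac{2(y-\beta_*t)}{\kappa(1-t)}+S_1,\qquad
\hat t=\frac{2t}{\kappa^2(1-t)}-S_2 .
\end{equation}

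\begin{theorem}\label{general}
Let the targets, $\beta_*$ and $\kappa$ depend on $n$ in such a way that
\begin{equation}\label{hyp}
\vr\to0,\qquad S_3\to0,\qquad S_4\to1 .
\end{equation}
Let $\tau_i$, $E_i$ be as above. Let $t_i\in(0,1)$ be times and $y_i$ increasing
affine maps, also depending on $n$, such that for each $i$ and each $\xi\in\BR$
the new coordinates of $(y_i(\xi),t_i)$ tend to $(\xi,\tau_i)$. Then
\eqref{limit} holds.
\end{theorem}

Like the proofs in \cite{TW,AOvM,CP,NV}, ours starts from a double contour
integral for the kernel at finite $n$. The work in such proofs is to control the
integrand far from the saddle point. In \cite{AOvM} the contour has three
shapes, according to the sign of $q-1$, and monotonicity is checked piece by
piece. In \cite{NV} the contour depends on $n$. In both, a shrinking
neighbourhood of the saddle point is treated apart from the rest. Here all of
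this is replaced by one identity for a single Weierstrass factor,
Lemma~\ref{key}. The contours are fixed straight lines, there are no cases, and
the integral is never split.

Several ingredients are borrowed. In the symmetric case, Tracy and Widom
\cite[\S III]{TW} already turn the rays of $X_{\pi/4}$ slightly towards the real
axis; their estimate uses the symmetry and treats two ranges of $|v|$
separately. Canonical products were brought into kernels of this kind by Katori
and Tanemura \cite{KT}. Assiotis and Li \cite{AL} deduce convergence of kernels
from convergence of such products, with limits in the Laguerre--P\'olya class
(to which $e^{-u^4/4}$ does not belong). Up to an affine map, \eqref{hat} is the
classical transformation of Brownian bridges into Brownian motions with drift;
see \cite{Katori} for non-colliding motions with drift. Locating a cusp by
inverse moments is due to Biane \cite{Biane}, and the condition $S_3\to0$
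corresponds to the criterion of \cite{NV}. The step we have not found elsewhere
is the use of the exact angle $\pi/6$, at which every particle separately
contributes with the right sign.

\section{Non-intersecting Brownian motions with arbitrary target points}
\label{sec:kernel}

We quote two standard identities for finite $n$. These and Pastur's theorem,
stated in Section~\ref{sec:cusp}, are the only results about the model that we
take from the literature. All three are also starting points of \cite{AOvM}.

First, at a fixed time the $x_j(t)$ are distributed as the eigenvalues of
\begin{equation}\label{matrix}
t\,\diag(\beta_1,\dots,\beta_n)+\sqrt{t(1-t)/2}\;H,
\end{equation}
where $H$ is a Hermitian matrix with density proportional to
$e^{-\operatorname{Tr}H^2/2}$; see \cite{ABK}. This is needed only for part (i).

Second, by \cite[\S II, (2.11)]{TW}, the probability that the paths avoid given
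sets at times $t_1<\dots<t_m$ is the Fredholm determinant, formed as in
\eqref{Fredholm}, of the kernel
\begin{equation}\label{TWkernel}
\begin{aligned}
K_{s,t}(x,y)={}&\frac{2}{\sqrt{(1-s)(1-t)}}\,\frac1{(2\pi i)^2}
\int_{L+i\BR}dU\oint_{\mathcal C}\frac{dV}{U-V}\,
\frac{e^{Q_{t,y}(U)}}{e^{Q_{s,x}(V)}}\prod_{j=1}^n\frac{U-\beta_j}{V-\beta_j}\\
&-\frac{\mathbf 1_{s<t}}{\sqrt{\pi(t-s)}}
\exp\Bigl(-\frac{(x-y)^2}{t-s}+\frac{x^2}{1-s}-\frac{y^2}{1-t}\Bigr).
\end{aligned}
\end{equation}
Here $Q_{t,y}(U)=(tU^2-2yU)/(1-t)$, the contour $\mathcal C$ encircles the
targets counterclockwise, and $L+i\BR$ passes to one side of $\mathcal C$.
Multiplying a kernel by a factor $\gamma(y,t)/\gamma(x,s)$ does not change the
determinant, and we have removed such a factor from the formula in \cite{TW}.

Now introduce the Weierstrass factor and its product over the particles,
\[
W(z)=(1-z)e^{z+z^2/2},\qquad \Phi_n(u)=\prod_{j=1}^nW(\vr_ju).
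\]

\begin{lemma}\label{exact}
In the coordinates \eqref{hat}, the same probabilities are given by the kernel
\begin{equation}\label{Khat}
\hat K_{\sigma,\tau}(\xi,\eta)=\frac1{(2\pi i)^2}\int_{i\BR}du\int_{X_{\pi/6}}
\frac{dv}{u-v}\,
\frac{\Phi_n(u)\,e^{\tau u^2/2-\eta u}}{\Phi_n(v)\,e^{\sigma v^2/2-\xi v}}
-G_{\tau-\sigma}(\eta-\xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $(\xi,\sigma)$ and $(\eta,\tau)$ be the new coordinates of $(x,s)$ and
$(y,t)$, and let $P(u)=\prod_j(1-\vr_ju)$. Substitute $U=\beta_*+u/\kappa$ and
$V=\beta_*+v/\kappa$. The product in \eqref{TWkernel} becomes $P(u)/P(v)$, and
\begin{equation}\label{Q}
Q_{t,y}(U)=Q_{t,y}(\beta_*)+(\tau+S_2)\frac{u^2}2-(\eta-S_1)u ,
\end{equation}
with a like formula for $Q_{s,x}(V)$. Since $P(u)e^{S_1u+S_2u^2/2}=\Phi_n(u)$,
this produces the integrand of \eqref{Khat}.

The exponent in the second line of \eqref{TWkernel} equals
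$-\frac{(1-s)(1-t)}{t-s}\bigl(\frac y{1-t}-\frac x{1-s}\bigr)^2$. So for $s<t$
the subtracted term is the Gaussian integral
\[
\frac{2}{\sqrt{(1-s)(1-t)}}\,\frac1{2\pi i}\int_{\beta_*+i\BR}
e^{Q_{t,y}(U)-Q_{s,x}(U)}\,dU ,
\]
which \eqref{Q} turns into a multiple of $G_{\tau-\sigma}(\eta-\xi)$. Both terms
acquire the same factor. As $d\eta=2\,dy/(\kappa(1-t))$, we get
\[
K_{s,t}(x,y)\,dy=\frac{\gamma(y,t)}{\gamma(x,s)}\,
\hat K_{\sigma,\tau}(\xi,\eta)\,d\eta,\qquad
\gamma(y,t)=\sqrt{1-t}\;e^{Q_{t,y}(\beta_*)},
\]
except that the contours have still to be moved.

The $v$-integral is the sum of the residues at the zeros of $P$. The poles in
$u$ that these residues create are cancelled by $P(u)$, so the sum is a
polynomial in $u$ times $e^{(\tau+S_2)u^2/2-(\eta-S_1)u}$. Since $\tau+S_2>0$ by
\eqref{hat}, the $u$-line may be shifted to $i\BR$. For $u\in i\BR\setminus\{0\}$,
the same sum of residues is given by the integral over $X_{\pi/6}$. Indeed,
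$X_{\pi/6}$ is the positively oriented boundary of the two sectors
$|\arg(\pm v)|<\pi/6$. They contain all the zeros of $P$ and do not contain $u$.
In them $\Re v^2\ge|v|^2/2$, so the integrand has Gaussian decay, because
$\sigma+S_2>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Put $\delta=(a-b)/(q+1)$ and $w=a-\delta=b+q\delta$, and consider the inverse
moments
\[
M_k=\frac{p}{(a-w)^k}+\frac{1-p}{(b-w)^k}
=\frac{1+(-1)^kq^{3-k}}{(1+q)\,r^2\delta^k}.
\]
The point $w$ is chosen to make the third one vanish:
\[
M_1=\frac{1-q}{r^2\delta},\qquad M_2=\frac1{r^2\delta^2},\qquad M_3=0,\qquad
M_4=\frac1{qr^2\delta^4}.
\]
The definitions \eqref{constants} read $1-t_0=2t_0r^2\delta^2$,
$x_0=t_0(w+(q-1)\delta)$, $c_0=t_0r\delta$ and $A=(w-x_0)/(\delta\sqrt q)$. Hence
\begin{equation}\label{dictionary}
\begin{gathered}
\frac{2t_0}{1-t_0}=M_2,\qquad \frac{2(x_0-wt_0)}{1-t_0}=-M_1,\\
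\frac{2c_0\mu}{1-t_0}=M_4^{1/4},\qquad
c_0A=2(c_0\mu)^2\,\frac{w-x_0}{1-t_0}.
\end{gathered}
\end{equation}
The two parts of the theorem are now proved independently of each other.

\subsection{The cusp}\label{sec:cusp}

Pastur's theorem \cite{Pastur} says the following. Let $T>0$, and let $D_n$ be
real diagonal matrices whose spectral distributions converge weakly to a
probability measure $\nu_0$. Then the spectral distribution of $D_n+H/\sqrt{nT}$
converges weakly, in probability, to a probability measure $\nu$, and
$f(z)=\int d\nu(\lambda)/(\lambda-z)$ satisfies
\[
f(z)=\int\frac{d\nu_0(\lambda)}{\lambda-z-f(z)/T},\qquad \Im z>0 .
\]
By \eqref{matrix}, this applies to the points $x_j(t)/(t\sqrt n)-w$, with
$T=2t/(1-t)$ and with $\nu_0$ giving masses $p$ and $1-p$ to $\delta$ and
$-q\delta$. Put $Y=Tz$. Then $g=z+f(z)/T$ lies in the upper half-plane and solves
\begin{equation}\label{cubic}
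F(g):=Tg+\phi(g)=Y,\qquad \phi(g)=\frac p{g-\delta}+\frac{1-p}{g+q\delta},
\end{equation}
which is a cubic equation. We work in the coordinates $(Y,T)$. With $z=x/t-w$,
the map $(x,t)\mapsto(Y,T)$ is a diffeomorphism, and by \eqref{dictionary} it
sends $(x_0,t_0)$ to $(-M_1,M_2)$.

For $\Im Y>0$ the cubic has no real root, so the number of its roots in the
upper half-plane is constant. This number is one, because as $Y\to i\infty$ two
roots are $\delta+p/Y+O(Y^{-2})$ and $-q\delta+(1-p)/Y+O(Y^{-2})$. Thus $\Im g$
is the largest imaginary part of a root, and it extends continuously to real
$Y$. By Stieltjes inversion, the support is the closure of the set of real $Y$
for which \eqref{cubic} has a non-real root.

It remains to count real roots. The function $\psi=-\phi'$ is strictly convex
between the poles. From $\phi(g)=-\sum_{k\ge0}M_{k+1}g^k$ and $M_3=0$, its
minimum there is $\psi(0)=M_2$. Since $F'=T-\psi$, the graph of $F$ has three
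branches:
\begin{itemize}
\item left of the poles, $F$ rises from $-\infty$ to a maximum $Y_-$ and returns
to $-\infty$;
\item right of the poles, $F$ falls from $+\infty$ to a minimum $Y_+$ and
returns to $+\infty$;
\item between the poles, $F$ goes from $+\infty$ to $-\infty$. It is strictly
decreasing if $T\le M_2$. If $T>M_2$, it increases exactly between the two
solutions $g_-<0<g_+$ of $\psi(g)=T$.
\end{itemize}
There are at most three roots, so $Y_-<Y_+$, and $Y_-<F(g_-)<F(g_+)<Y_+$ when
$T>M_2$. The support is therefore $[Y_-,Y_+]$ for $T\le M_2$, and is this
interval with the gap $(F(g_-),F(g_+))$ removed for $T>M_2$. The two ends of the
gap trace the curve
\[
T=\psi(g)=M_2+3M_4g^2+O(g^3),\qquad
Y=g\psi(g)+\phi(g)=-M_1+2M_4g^3+O(g^4).
\]
As $M_4>0$, it has an ordinary cusp at $(Y,T)=(-M_1,M_2)$. This proves (i).

\subsection{The scaling limit}\label{sec:scaling}

We check the hypotheses of Theorem~\ref{general} with $\beta_*=w\sqrt n$ and
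$\kappa=(M_4/n)^{1/4}$. We have $\vr=O(n^{-1/4})$, and $n_1=pn+o(n^{1/4})$ gives
$S_k=nM_k(\kappa\sqrt n)^{-k}+o(1)$ for $k\ge1$. That is,
\[
S_1=\frac{\sqrt n\,M_1}{\kappa}+o(1),\qquad S_2=\frac{M_2}{\kappa^2}+o(1),\qquad
S_3\to0,\qquad S_4\to1 .
\]
So \eqref{hyp} holds. By the second line of \eqref{dictionary}, the scaling
\eqref{scaling} can be written
\[
t_i-t_0=\frac{\kappa^2(1-t_0)^2}{2}\,\tau_i,\qquad
y_i(\xi)-\beta_*t_i=\sqrt n\,(x_0-wt_0)\frac{1-t_i}{1-t_0}
+\frac{\kappa(1-t_0)}2\,\xi .
\]
Insert this in \eqref{hat}. By the first line of \eqref{dictionary} the large
terms cancel against $S_1$ and $S_2$, and the new coordinates of
$(y_i(\xi),t_i)$ are
\[
\frac{1-t_0}{1-t_i}\,(\xi,\tau_i)+o(1)\longrightarrow(\xi,\tau_i).
\]
Thus (ii) follows from Theorem~\ref{general}, which is proved next. \qed

\section{Proof of Theorem \ref{general}}\label{sec:general}

The kernel \eqref{Khat} has the form of \eqref{Pkernel}, with $\Phi_n(u)$ in
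place of $e^{-u^4/4}$. For $\vr|u|<1$ we have
$\Phi_n(u)=\exp(-\sum_{k\ge3}S_ku^k/k)$, and $|S_k|\le\vr^{k-4}S_4$ for $k\ge4$.
So \eqref{hyp} gives
\begin{equation}\label{pointwise}
\Phi_n(u)\to e^{-u^4/4}\qquad\text{for every }u\in\mathbb C .
\end{equation}
What is needed is an integrable majorant. The contours $i\BR$ and $X_{\pi/6}$
together form the set $\Re z^3=0$, and on this set $\log|W|$ has the sign of
$\Re z^2$.

\begin{lemma}\label{key}
If $\Re z^3=0$, then
\[
\log|W(z)|=|z|^2\,\Re(z^2)\int_0^1\frac{\lambda^3\,d\lambda}{|1-\lambda z|^2}.
\]
\end{lemma}

\begin{proof}
We have $W(0)=1$ and $W'(z)/W(z)=-z^2/(1-z)$, and the segment $[0,z]$ misses
$1$. Hence
\[
\log|W(z)|=-\Re\int_0^1\frac{\lambda^2z^3}{1-\lambda z}\,d\lambda
=\int_0^1\frac{\lambda^3|z|^2\Re(z^2)-\lambda^2\Re(z^3)}{|1-\lambda z|^2}\,d\lambda .
\qedhere
\]
\end{proof}

The integral in the statement is at least $\frac14(1+|z|)^{-2}$, while $\Re z^2$
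equals $-|z|^2$ on $i\BR$ and $|z|^2/2$ on $X_{\pi/6}$. Each of these two sets is
preserved by multiplication by the real numbers $\vr_j$, whatever their signs.
Summing over $j$, we find for all $u\in i\BR$ and $v\in X_{\pi/6}$ that
\begin{equation}\label{bounds}
|\Phi_n(u)|\le\exp\Bigl(-\frac{S_4|u|^4}{4(1+\vr|u|)^2}\Bigr),\qquad
\frac1{|\Phi_n(v)|}\le\exp\Bigl(-\frac{S_4|v|^4}{8(1+\vr|v|)^2}\Bigr).
\end{equation}
The angle between such $u$ and $v$ is at least $\pi/3$, so also
\[
|u-v|^2\ge|u|^2+|v|^2-|u||v|\ge|u||v| .
\]

Fix $R>0$. For large $n$ we have $S_4\ge\frac12$ and $\vr\le1/(4\sqrt R)$. Then,
for all $\sigma,\tau,\xi,\eta\in[-R,R]$, the integrand of \eqref{Khat} is bounded
in modulus by $D(|u|)D(|v|)$, where
\[
D(\rho)=\rho^{-1/2}\exp\Bigl(R\rho+\frac{R\rho^2}2
-\frac{\rho^4}{(4+\rho/\sqrt R)^2}\Bigr).
\]
The exponent is asymptotic to $-R\rho^2/2$, so $D$ is integrable on
$(0,\infty)$. The double integral in \eqref{Khat} is therefore bounded uniformly
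on $[-R,R]^4$. By \eqref{pointwise} and dominated convergence, whenever its four
arguments converge it tends to the double integral in \eqref{Pkernel}, taken
over $X_{\pi/6}$. In that limit we may turn $X_{\pi/6}$ into $X_{\pi/4}$, since
$\Re v^4\le-|v|^4/2$ between the two contours.

Finally we pass to probabilities. The new space coordinate of $(y_i(\xi),t_i)$
is an affine function $\alpha_i\xi+\zeta_i$ of $\xi$, and by hypothesis
$\alpha_i\to1$, $\zeta_i\to0$ and $\hat t_i\to\tau_i$. In particular
$t_1<\dots<t_m$ for large $n$. By Lemma~\ref{exact}, the probability on the left
of \eqref{limit} is the series \eqref{Fredholm} with
$K^{\PR}_{\tau_i,\tau_j}(\xi,\eta)$ replaced by
\[
\alpha_j\,\hat K_{\hat t_i,\hat t_j}(\alpha_i\xi+\zeta_i,\ \alpha_j\eta+\zeta_j).
\]
The Gaussian term of this kernel vanishes for $i\ge j$ and converges uniformly
on $E_i\times E_j$ for $i<j$. So on each $E_i\times E_j$ the kernel converges
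pointwise to $K^{\PR}_{\tau_i,\tau_j}$, and for large $n$ it is bounded by a
constant $C$ independent of $n$. By Hadamard's inequality, the $k$-th term of
the series is at most $k^{k/2}(C\sum_i|E_i|)^k/k!$ in modulus, where $|E_i|$ is
the Lebesgue measure of $E_i$. This is summable in $k$, so we may take the limit
term by term, and \eqref{limit} follows. \qed

\begin{remark}
Suppose that there are finitely many targets $a_\ell\sqrt n$, receiving
$p_\ell n+o(n^{1/4})$ paths each, with $p_\ell>0$, and put
$M_k=\sum_\ell p_\ell(a_\ell-w)^{-k}$. As $w$ crosses the interval between two
neighbouring $a_\ell$, the moment $M_3$ increases from $-\infty$ to $+\infty$, so
it vanishes at exactly one point. At that point take \eqref{dictionary} as the
definition of $t_0$, $x_0$, $c_0\mu$ and $c_0A$. Section~\ref{sec:scaling} then
applies without change, and gives the Pearcey limit for each pair of
neighbouring targets. This case is discussed formally in \cite[\S7]{AOvM}.
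\end{remark}

\end{document}
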